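# A Short Proof of the Sharp Misclustering Rate for Covariance Projected Spectral Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Gu proved that their clustering method COPO has misclustering rate $\exp(-(1+o(1))\mathsf{SNR}^2/2)$ in high-dimensional anisotropic mixtures, under Gaussian or locally dependent noise. We give a short proof for both noise models under weaker assumptions. COPO is invariant under linear changes of coordinates, so we choose coordinates in which the spectral embedding has an exact formula. A leave-one-out argument then controls single points, sample splitting controls the empirical covariances, and the triangle inequality controls the iterations. The rate holds from the first iteration onward. We also give a short proof of their main minimax lower bound.

## 1 Introduction

Let $y_i=\theta_{z_i^*}+E_i\in\mathbb R^p$, $i\in[n]$, be independent observations with unknown labels $z_i^*\in[K]$, where $K\ge2$. The noise $E_i$ is centered and has covariance $\Sigma_{z_i^*}$. Stacking the observations as rows gives $Y=Y^*+E$. The error of a labeling $z$ is
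$$h(z,z^*)=\min_\pi\frac1n\sum_i\mathbf 1\{z_i\ne\pi(z_i^*)\},$$
where $\pi$ ranges over the permutations of $[K]$.

When $p$ exceeds $n$, the matrices $\Sigma_k$ cannot in general be estimated. Covariance Projected Spectral Clustering (COPO), due to Huang and Gu [HG], estimates covariances only inside a $K$-dimensional spectral embedding. The algorithm is simple, but its analysis is long. This paper shortens the analysis.

### 1.1 Theoretical Guarantees for COPO

The main theorem of [HG], their Theorems 3.3 and 3.5, has the following content.

**Theorem (informal; see Theorem 3.4 and Corollary 3.5).** *If the signal-to-noise ratio diverges and the initial labeling is accurate enough, COPO satisfies $\mathbb E\,h(\hat z,z^*)\le\exp(-(1+o(1))\mathsf{SNR}^2/2)$.*

We replace each of the three main parts of the original proof.

- **The embedding.** The original proof expands the spectral projector in an infinite series and bounds its terms by induction. We use an exact formula and one deterministic Lipschitz estimate.
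- **The covariances.** The original proof bounds noise polynomials of degrees three and four. We split each cluster into batches. Up to a negligible error, the points of a batch are independent given the other rows.
- **The iterations.** The original proof combines a five-term error decomposition, a stability bound for quadratic decision boundaries, and a contraction argument. We show that every iterate makes its errors inside one fixed small set.

### 1.2 The Minimax Lower Bound

Huang and Gu also show that the projected covariances determine a minimax lower bound, even when the Bayes oracle risk is much smaller. They use a packing and Fano's inequality. We instead hide one direction of small variance and compute a second moment.

**Notations.** For a matrix $M$, $M_i$ is row $i$ written as a column, $\|M\|$ is the operator norm, and $\|M\|_{2,\infty}=\max_i\|M_i\|$. The submatrix $M_T$ consists of the rows in $T$, and $M_{-T}$ is $M$ with those rows set to zero. The operator $\mathcal H$ sets the diagonal to zero, so $\|\mathcal H(M)\|\le2\|M\|$. Put
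$$I_k=\{i:z_i^*=k\},\quad n_k=|I_k|,\quad N=\min_kn_k,\quad d=n\vee p,\quad \ell=\log d.$$
All parameters may depend on $n$, which tends to infinity. A statement holds *w.h.p.* if, for each fixed $c>0$, it holds with probability $1-O(d^{-c})$. Constants and deterministic $o(1)$ terms may depend on $c$, but are uniform over rows, clusters and blocks. Union bounds over polynomially many events in $d$ are implicit.

**Organization.** Section 2 describes the embedding, the algorithm and earlier work. Sections 3 and 4 state the upper and lower bounds, and Section 5 discusses their scope. The appendices contain the proofs.

## 2 Subspace Perturbation and COPO

Assume that the centers are linearly independent. Write the singular value decomposition $Y^*=U^*\Lambda V^{*\top}$, where $\Lambda=\operatorname{diag}(\sigma_1,\dots,\sigma_K)$ and $\sigma_1\ge\dots\ge\sigma_K>0$. The columns of $U^*$ span the same space as the cluster indicators. Hence $U_i^*$ is constant on $I_k$ and has norm $n_k^{-1/2}$.

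### 2.1 A Normalized Basis for the Leading Eigenspace

The following deterministic statement is the only perturbation result we need.

**Theorem 2.1.** *Let $W$ be symmetric with $\|W\|\le\sigma_K^2/4$. There is a unique $X=X(W)\in\mathbb R^{n\times K}$ whose columns span the top-$K$ eigenspace of $U^*\Lambda^2U^{*\top}+W$ and which satisfies $U^{*\top}X=I$. It has these properties.*

*(a) $\|X\|\le2$, and for any other such $W'$,*
$$\|X(W)-X(W')\|\le12\,\|(W-W')X(W')\|/\sigma_K^2 .$$

*(b) The columns of $U^*\Lambda^2+WX$ form a basis of the same eigenspace.*

*(c) If row $i$ of $W$ is zero, then $\|X_i\|\le2\|U_i^*\|$.*

Note that $X(0)=U^*$. When $\|W\|>\sigma_K^2/4$ we set $X(W)=U^*$.

### 2.2 Covariance Projected Spectral Clustering

**Algorithm (COPO [HG]).** Compute the matrix $U$ of the top $K$ eigenvectors of $\mathcal H(YY^\top)$. Starting from a labeling $\hat z^{(0)}$, repeat for $t=1,2,\dots$:

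1. Compute the empirical mean $\hat c_k$ and covariance $\hat\Omega_k$ of $\{U_i:\hat z_i^{(t-1)}=k\}$.
2. Set $\hat z_i^{(t)}\in\arg\min_k\|\hat\Omega_k^{-1/2}(U_i-\hat c_k)\|$.

If an iterate is undefined, we count its error as $1$.

The distances in step 2 do not change when $U$ is replaced by another basis of its column space. Put $W=\mathcal H(YY^\top)-Y^*Y^{*\top}$ and $X=X(W)$. By Theorem 2.1(b), when $\|W\|\le\sigma_K^2/4$ we may run COPO on the points
$$x_i=\mu_{z_i^*}+(WX)_i,\qquad \mu_{z_i^*}=\Lambda^2U_i^*. \tag{1}$$

### 2.3 Related Work

The algorithm, the signal-to-noise ratio and the rates are those of [HG]. We know of no other proof of their upper bound. Their treatment of the iterations builds on Chen and Zhang [CZ]. Chen and Yang [CY] recently obtained sharp exponents for a semidefinite program in isotropic mixtures.

Our techniques have precedents. The normalization $U^{*\top}X=I$ is classical [St], and Theorem 2.1 follows from the argument of Davis and Kahan [DK]. For leave-one-out analysis of eigenvectors, see [AFWZ]. The closest uses are Abbe, Fan and Wang [AFW], for diagonal-deleted Gram matrices, and Zhang and Zhou [ZZ], for exponential clustering rates. Columns are left out in [CLCPC], and blocks of columns in [HG]. Our batches are a form of cross-fitting, used only in the proof. A single refinement step is known to suffice in block models [GMZZ].

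The second moment in our lower bound is the standard one for spiked Wishart models [PWBM]. Fixing most labels to remove the permutation is also standard and is used in [HG].

## 3 Theoretical Guarantees for COPO

For $i\in I_k$, define $w_k=\Lambda U_i^*$ and
$$\Gamma_k=\Lambda V^{*\top}\Sigma_kV^*\Lambda+\sum_{j\ne i}\operatorname{Tr}(\Sigma_k\Sigma_{z_j^*})\,U_j^*U_j^{*\top},\qquad S_k=\Lambda^{-1}\Gamma_k\Lambda^{-1}.$$
Then $w_k$ and $S_k$ are the projected centers and covariances of [HG]. In the coordinates (1), their signal-to-noise ratio is
$$\mathsf{SNR}=\min_{a\ne b}\ \min\{D_a(x):D_a(x)=D_b(x)\},\qquad D_k(x)=\|\Gamma_k^{-1/2}(x-\mu_k)\|.$$
Their weighted loss is
$$\mathcal L(z)=\sum_{i:z_i\ne z_i^*}D_{z_i}(\mu_{z_i^*})^2,$$
where, as in their proof, the labels of $z$ are named so that the best permutation is the identity.

The noise levels are
$$\tilde\sigma^2=\max_k\|\Sigma_k\|,\qquad \sigma^2=\max_k\operatorname{Tr}(\Sigma_k)/p,\qquad \bar\sigma^2=\max_k\|V^{*\top}\Sigma_kV^*\|.$$
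Finally, put $\kappa=\sigma_1/\sigma_K$ and
$$\delta=\tilde\sigma^2n+\sigma\tilde\sigma\sqrt{np}+\bar\sigma\sigma_1\sqrt n+\frac{\sigma_1^2}{N},\qquad \kappa_{\rm cov}=\frac{\delta}{\sigma_K\sqrt{n\min_k\lambda_{\min}(S_k)}},\qquad \tau=\kappa_{\rm cov}\sqrt{\frac nN}.$$
Up to a constant factor, $\delta$ and $\kappa_{\rm cov}$ are the quantities $\delta_{\sf op}$ and $\kappa_{\sf cov}$ of [HG].

**Assumption 3.1.** The centers are linearly independent, each $S_k$ is positive definite, $\kappa\tau^2=o(\mathsf{SNR})$, and $\tau^4K^2\ell^3=o(N)$.

### 3.1 Guarantee for Gaussian and Locally Dependent Mixtures

**Assumption 3.2 (Gaussian noise).** Each $E_i$ is Gaussian.

**Assumption 3.3 (locally dependent noise).** The set $[p]$ is partitioned into blocks $J_b$ of size at most $m$. The restrictions of each $E_i$ to these blocks are independent, and $|E_{ij}|\le B$. Moreover,
$$mB\ell^2\lesssim\tilde\sigma\sqrt n,\qquad mB\ell\,\|V^*\|_{2,\infty}\lesssim\bar\sigma .$$

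**Theorem 3.4.** *Suppose Assumption 3.1 holds, together with Assumption 3.2 or 3.3. Let $l_n\ge0$ be deterministic with $l_n(\tau^2\wedge\ell)=o(N)$. For any initializer, which may depend on the data, put*
$$\pi_0=\mathbb P\{\mathcal L(\hat z^{(0)})>l_n\},\qquad \bar h=\sup_{t\ge1}h(\hat z^{(t)},z^*).$$
*Then for every fixed $c>0$,*
$$\mathbb E\,\bar h\le e^{-(1+o(1))\mathsf{SNR}^2/2}+\pi_0+O(d^{-c}),$$
$$\mathbb P(\bar h>0)\le n\,e^{-(1+o(1))\mathsf{SNR}^2/2}+\pi_0+O(d^{-c}).$$

### 3.2 Implications of the Upper Bound

Huang and Gu use a balance parameter $\beta\ge n/(KN)$ and a separation ratio $\nu\ge1$. Their assumptions include
$$\kappa^2\kappa_{\rm cov}^8K^3\beta^3\nu^2\sqrt{\log\ell}=o(\mathsf{SNR}),\qquad \kappa^4\kappa_{\rm cov}^4\beta^4K^5\ell^{10}=o(n).$$
These imply Assumption 3.1, because $\tau^2\le\kappa_{\rm cov}^2\beta K$ and $\kappa_{\rm cov}\ge1$ by (3) below. For bounded noise they assume $m^{3/2}B\ell^6\lesssim\sigma\sqrt n$ and our condition on $V^*$. Since $\sigma\le\tilde\sigma$, Assumption 3.3 follows.

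Their condition on the initializer is
$$l_n=\frac{c_1n}{\beta K\ell^4}\le\frac{c_1N}{\ell^4},\qquad \pi_0\le O(n^{-2})+e^{-(1+o(1))\mathsf{SNR}^2/2}.$$
Taking $c=2$ in Theorem 3.4 therefore gives their theorem.

**Corollary 3.5 ([HG, Theorems 3.3 and 3.5]).** *Under these assumptions, the following hold for every $t\ge1$.*

1. *If $\mathsf{SNR}^2<(2+\epsilon)\log n$ with $\epsilon\le2$, then $\mathbb E\,h(\hat z^{(t)},z^*)\le e^{-(1+o(1))\mathsf{SNR}^2/2}$.*
2. *If $\mathsf{SNR}^2\ge(2+\epsilon)\log n$ for a fixed $\epsilon>0$, then $h(\hat z^{(t)},z^*)=0$ with probability $1-o(1)$.*

We do not need their conditions on $\nu$ and on effective ranks, their factor $\sqrt{\log\log d}$, or their requirement $t\gtrsim\log n$.

**Remark.** We read two clauses of [HG] as their proof does.

First, their Gaussian theorem takes $\epsilon<1$, and their common proof uses this restriction for both noise models. Some restriction is needed in part 1, because the initializer may fail with probability $n^{-2}$.

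Second, they allow unbounded noise that equals a bounded noise $E'$ with probability $1-O(d^{-c})$, and their proof replaces $E$ by $E'$. Theorem 3.4 covers this case in the same way, with the parameters computed from $E'$ and with $\mathbb P(E\ne E')$ added to the bounds. Without that reading, the clause would allow $E'=0$, for which COPO's covariance estimates vanish.

## 4 Minimax Lower Bound

Let $K=2$. Fix $\alpha>1$ and positive definite $2\times2$ matrices $S_1^{\rm mod},S_2^{\rm mod}$. Define $\mathsf{SNR}^{\rm mod}$ like $\mathsf{SNR}$, using the distances $\|(S_k^{\rm mod})^{-1/2}(x-w_k)\|$. Let $\mathcal R^{\rm Bayes}$ be the smallest average error of a test between $\mathcal N(\theta_1,\Sigma_1)$ and $\mathcal N(\theta_2,\Sigma_2)$.

The class $\Theta_\alpha$ of [HG] consists of the Gaussian mixtures with the following properties.

- Both cluster sizes lie in $[n/(2\beta),\beta n/2]$.
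- $\theta_k=Vw_k$, where $V\in\mathbb R^{p\times2}$ has orthonormal columns and $w_1,w_2$ are linearly independent.
- $V^\top\Sigma_kV=S_k^{\rm mod}$ and $\|\Sigma_k\|\le\tilde\sigma^2$.
- $\mathsf{SNR}^{\rm mod}=s_0$ and $\mathcal R^{\rm Bayes}\le e^{-\alpha^2s_0^2/2}$.

We assume that the size constraint allows more than one value of $n_1$. This holds for every fixed $\beta>1$ and large $n$. It is implicit in [HG], whose reduction also varies a single label.

**Theorem 4.1.** *If $s_0\to\infty$, $n=o(p)$ and $\tilde\sigma^2\ge\max_k\|S_k^{\rm mod}\|$, then*
$$\inf_{\hat z}\sup_{\Theta_\alpha}\mathbb E\,h(\hat z,z^*)\ge e^{-(1+o(1))s_0^2/2}.$$

These three conditions follow from those of [HG, Theorem 4.1].

## 5 Conclusion and Discussion

The sharp exponent requires little accuracy from the embedding. Relative errors of $o(1)$ in the covariances are harmless, as are errors of $o(\mathsf{SNR})$ in the whitened points and centers. This is why no series expansion is needed.

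We do not reprove the other results of [HG]: the row-wise expansion, the guarantee for a particular initializer, and the further lower bounds. Our lower bound uses a nearly singular covariance, which $\Theta_\alpha$ permits. Their construction does not need one.

## A Proof of the Lower Bound

**Step 1: The parameters.** Scale two linearly independent vectors $w_1,w_2\in\mathbb R^2$ so that $\mathsf{SNR}^{\rm mod}=s_0$. Let $r=p-2$. For a unit vector $v\in\mathbb R^r$ and $0<\lambda<1$, take
$$\theta_k=(w_k,0),\qquad \Sigma_1=S_1^{\rm mod}\oplus\tilde\sigma^2I_r,\qquad \Sigma_2=S_2^{\rm mod}\oplus\tilde\sigma^2(I_r-\lambda vv^\top).$$
Consider the test that compares $|\langle(0,v),y\rangle|$ with $\tilde\sigma(1-\lambda)^{1/4}$. Its two errors do not depend on $v$ and tend to zero as $\lambda\uparrow1$. So we can choose $\lambda=\lambda_n$ such that the constraint on $\mathcal R^{\rm Bayes}$ holds for every $v$.

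**Step 2: The hidden direction is undetectable.** Draw $v$ uniformly from the sphere. Given labels $z$, the data have law $P_z\otimes Q_z$, where $P_z$ is the law of the first two columns. Let $Q_0$ be the law of independent $\mathcal N(0,\tilde\sigma^2)$ entries, and let $v'$ be an independent copy of $v$.

By Gaussian integration, each row in cluster 2 contributes the factor $\det(I-\lambda^2vv^\top v'v'^\top)^{-1/2}$ to the second moment of the likelihood ratio. Since $\langle v,v'\rangle^2$ has the $\mathrm{Beta}(\frac12,\frac{r-1}2)$ law,
$$1+\chi^2(Q_z,Q_0)=\mathbb E\big(1-\lambda^2\langle v,v'\rangle^2\big)^{-n_2/2}\le\mathbb E\big(1-\langle v,v'\rangle^2\big)^{-n/2}=\frac{\mathrm B(\frac12,\frac{r-1-n}2)}{\mathrm B(\frac12,\frac{r-1}2)}.$$
The ratio tends to $1$, because $\mathrm B(\frac12,x)\sim\sqrt{\pi/x}$ and $n=o(r)$. Hence, for large $n$, $\int\min(dQ_z,dQ_{z'})\ge\frac12$ for all $z,z'$.

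Let $\phi_k$ be the density of $\mathcal N(w_k,S_k^{\rm mod})$. Integrating over the unit ball around a point attaining $\mathsf{SNR}^{\rm mod}$ gives
$$\mathcal A:=\int\min(\phi_1,\phi_2)\gtrsim e^{-(s_0+C)^2/2}.$$
Suppose $z$ and $z'$ differ in one label. Since $\min(ab,a'b')\ge\min(a,a')\min(b,b')$ for nonnegative numbers, the two errors of any test between $z$ and $z'$ sum to at least $\mathcal A/2$.

**Step 3: Averaging over labels.** The allowed values of $n_1$ form an interval symmetric about $n/2$, so they include $j=\lfloor n/2\rfloor$ and $j+1$. Take a set $F$ of $2f$ indices, where $f=\lfloor n/8\rfloor$. Fix the labels outside $F$, with $j-f$ of them equal to $1$. Let $\mathcal Z$ be the set of completions with $f$ or $f+1$ ones in $F$.

For each $i\in F$, the set $\mathcal Z$ contains $\binom{2f-1}{f}\ge|\mathcal Z|/4$ disjoint pairs that differ only at $i$. Under the uniform prior on $\mathcal Z$, any estimator of $z_i$ therefore errs with probability at least $\mathcal A/8$.

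Name the labels of $\hat z$ so that it agrees with at least half of the fixed labels. The opposite naming makes at least $3n/8\ge|F|$ errors. Thus $nh(\hat z,z)\ge\sum_{i\in F}\mathbf 1\{\hat z_i\ne z_i\}$, and the average risk is at least $f\mathcal A/(4n)$. ∎

## B Proof of Theorem 2.1

Let $U,U'$ be the leading eigenvector matrices for $W,W'$, with projections $P,P'$. Let $U_\perp$ contain the remaining eigenvectors for $W$. With $D'$ and $D_\perp$ the eigenvalue matrices of $U'$ and $U_\perp$,
$$U_\perp^\top U'D'-D_\perp U_\perp^\top U'=U_\perp^\top(W'-W)U'.$$
Weyl's inequality gives $D'\succeq\frac34\sigma_K^2I$ and $\|D_\perp\|\le\frac14\sigma_K^2$. Therefore
$$\|P-P'\|=\|U_\perp^\top U'\|\le2\|(W-W')U'\|/\sigma_K^2 .$$
Taking $W'=0$ shows that $U^{*\top}PU^*\succeq\frac12I$. So $X=PU^*(U^{*\top}PU^*)^{-1}$ is the unique normalized basis. This formula gives $\|X\|\le2$ and $\|X(W)-X(W')\|\le6\|P-P'\|$. Since $U'=X(W')U^{*\top}U'$, part (a) follows.

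The eigenspace is invariant, so $U^*\Lambda^2+WX=XM$ for some $M$. Multiplying by $U^{*\top}$ gives
$$M=(I+U^{*\top}WX\Lambda^{-2})\Lambda^2,\qquad\text{where }\|U^{*\top}WX\Lambda^{-2}\|\le\tfrac12.$$
Thus $M$ is invertible, which proves (b), and $\|\Lambda^2M^{-1}\|\le2$. If row $i$ of $W$ is zero, then $X_i^\top=U_i^{*\top}\Lambda^2M^{-1}$, which proves (c). ∎

## C Proof of the Upper Bound for COPO

### C.1 Normalization

Rescaling the data changes neither the algorithm nor the assumptions, so assume that $\delta=\sqrt N$. The definition of $\delta$ gives
$$\tilde\sigma^2n\le\sqrt N,\qquad \|\theta_k\|^2\le\sqrt N,\qquad \bar\sigma\sigma_1+\tilde\sigma(\tilde\sigma\sqrt n+\sigma\sqrt p)\le\sqrt{N/n}\le K^{-1/2}. \tag{2}$$
Also $\operatorname{Tr}(\Sigma_a\Sigma_b)\le\tilde\sigma^2\sigma^2p\le N/n$ and $\min_k\lambda_{\min}(S_k)=(\tau\sigma_K)^{-2}$. Since $\|\Gamma_k\|\le\bar\sigma^2\sigma_1^2+\tilde\sigma^2\sigma^2p$, we get
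$$\tau^{-2}I\preceq\Gamma_k\preceq(N/n)I,\qquad\text{and so}\qquad K\le n/N\le\tau^2. \tag{3}$$

We use the definition of $\mathsf{SNR}$ only through the inequality
$$\max\{D_a(x),D_b(x)\}\ge\mathsf{SNR}\qquad\text{for all $x$ and all $a\ne b$}. \tag{4}$$
To prove it, suppose $D_a(x)\ge D_b(x)$. Then $D_a-D_b$ vanishes at some $x'$ on the segment from $\mu_a$ to $x$, and $D_a(x)\ge D_a(x')\ge\mathsf{SNR}$.

Put $\eta=\sqrt N/\sigma_K^2$. By (4),
$$\mathsf{SNR}\le D_a(\mu_b)\le\tau\sigma_K\|w_a-w_b\|\le2\tau\sigma_K\sigma_1/\sqrt N=2\kappa\tau/\eta.$$
Put also $q=\lceil\tau^2K^2\ell^2\rceil$, which will be the batch size. Assumption 3.1 now gives
$$\eta\tau=o(1),\qquad \tau^2q\ell=o(N). \tag{5}$$

### C.2 Key Steps of Error Control

Let $r_i=D_{z_i^*}(x_i)$. Let $\bar x_k$ and $\hat\Gamma_k$ be the empirical mean and covariance of $\{x_i:i\in I_k\}$. Sections C.3–C.6 prove the following.

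**Proposition C.1.** *For each $c>0$ there is an event $\mathcal E$ of probability $1-O(d^{-c})$, on which $\|W\|\le\sigma_K^2/4$, with these properties.*

*(a) On $\mathcal E$, $\max_ir_i\lesssim\tau+\sqrt\ell$. Uniformly in $i$ and $u\ge2$,*
$$\mathbb P\big(\mathcal E\cap\{r_i>(1+o(1))u+C\tau\}\big)\le2e^{-u^2/2}.$$

*(b) On $\mathcal E$, $D_k(\bar x_k)\lesssim\tau$ and $\|\Gamma_k^{-1/2}\hat\Gamma_k\Gamma_k^{-1/2}-I\|=o(1)$ for all $k$.*

**Proof of Theorem 3.4.** Choose a deterministic $\varepsilon\to0$ that dominates $\tau/\mathsf{SNR}$ and the $o(1)$ terms above, and such that $l_n(\tau^2\wedge\ell)=o(\varepsilon N)$. Define
$$\Phi(z)=\sum_{i:z_i\ne z_i^*}\big(D_{z_i}(x_i)^2+r_i^2\big).$$
By (4), each summand is at least $\mathsf{SNR}^2$.

**Step 1: One update.** Work on $\mathcal E$, and let $z$ be any labeling with $\Phi(z)\le\varepsilon N$. Fix $k$ and put $\xi_i=\Gamma_k^{-1/2}(x_i-\bar x_k)$. Then $1+\|\xi_i\|^2\lesssim D_k(x_i)^2+\tau^2$. If $i$ belongs to exactly one of $I_k$ and $\{j:z_j=k\}$, this is at most a constant times the $i$th summand of $\Phi(z)$.

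Hence the sums of $1$, $\xi_i$ and $\xi_i\xi_i^\top$ over these two sets differ by $O(\varepsilon N)$ in norm. Over $I_k$, the sums are $n_k$, $0$ and $n_k(I+O(\varepsilon))$. So the points $\xi_i$ with $z_i=k$ have mean $O(\varepsilon)$ and covariance $I+O(\varepsilon)$. The distance $\hat D_k$ that COPO computes from $z$ is therefore defined, and
$$|\hat D_k(x)-D_k(x)|\lesssim\varepsilon D_k(x)+\tau\qquad\text{for all }x.$$

Suppose the update $z^+$ gives point $i$ a wrong label $b$. Then $\hat D_b(x_i)\le\hat D_{z_i^*}(x_i)$, so
$$D_b(x_i)\le(1+C\varepsilon)r_i+C\tau.$$
By (4), $r_i>(1-C_1\varepsilon)\mathsf{SNR}$ for a constant $C_1$. It follows also that $D_b(x_i)\le2r_i$. Define
$$\mathcal B=\{i:r_i>(1-C_1\varepsilon)\mathsf{SNR}\},\qquad \Psi=\sum_{i\in\mathcal B}r_i^2 .$$
Neither depends on $z$. We have shown that
$$\Phi(z)\le\varepsilon N\quad\Longrightarrow\quad\{i:z_i^+\ne z_i^*\}\subseteq\mathcal B\ \text{ and }\ \Phi(z^+)\le5\Psi. \tag{6}$$

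**Step 2: The initial labeling.** Work on
$$\mathcal G=\mathcal E\cap\{\mathcal L(\hat z^{(0)})\le l_n\}\cap\{6\tau^2\Psi\le\varepsilon N\}.$$
Let $\mathcal M$ be the error set of $\hat z^{(0)}$. By (4), $|\mathcal M|\le l_n/\mathsf{SNR}^2$. By (3), $D_b(x_i)\le D_b(\mu_{z_i^*})+\tau r_i$, and so
$$\Phi(\hat z^{(0)})\le2l_n+3\tau^2\sum_{i\in\mathcal M}r_i^2 .$$
The last sum is at most $l_n+\Psi$. By Proposition C.1(a), it is also $\lesssim l_n(\tau^2+\ell)/\mathsf{SNR}^2\lesssim l_n\ell/\tau^2$. Thus
$$\Phi(\hat z^{(0)})\le Cl_n(\tau^2\wedge\ell)+3\tau^2\Psi\le\varepsilon N.$$
Since $5\Psi\le\varepsilon N$, (6) applies at every iteration. Hence $\bar h\le|\mathcal B|/n$ on $\mathcal G$.

**Step 3: Expectations.** Since $\tau=o(\mathsf{SNR})$, Proposition C.1(a) gives $\mathbb P(\mathcal E\cap\{r_i>u\})\le2e^{-(1-o(1))u^2/2}$ uniformly for $u\ge\mathsf{SNR}/2$. Integrating this tail,
$$\mathbb E[|\mathcal B|\mathbf 1_{\mathcal E}]\le\mathbb E[\Psi\mathbf 1_{\mathcal E}]\le n\,e^{-(1+o(1))\mathsf{SNR}^2/2}.$$
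By (3), $\tau^2n/(\varepsilon N)\le\mathsf{SNR}^3$. Markov's inequality therefore gives
$$\mathbb P(\mathcal G^c)\le e^{-(1+o(1))\mathsf{SNR}^2/2}+\pi_0+O(d^{-c}).$$
The two claims follow from $\mathbb E\bar h\le\mathbb E[|\mathcal B|\mathbf 1_{\mathcal E}]/n+\mathbb P(\mathcal G^c)$ and $\mathbb P(\bar h>0)\le\mathbb E[|\mathcal B|\mathbf 1_{\mathcal E}]+\mathbb P(\mathcal G^c)$. ∎

### C.3 Concentration Inequalities

We cite three general inequalities. The third is used only for non-Gaussian noise.

**Norms of random vectors.** Let $Z$ be a sum of independent centered Euclidean vectors of norm at most $L$, or a centered Gaussian vector, in which case put $L=0$. Write $\rho^2=\mathbb E\|Z\|^2$, $s^2=\|\operatorname{Cov}Z\|$ and $\mathsf v=s^2+2L\rho$. Then $\operatorname{Var}\|Z\|\le\mathsf v$ and
$$\mathbb P\big(\big|\|Z\|-\mathbb E\|Z\|\big|>x\big)\le2\exp\Big(-\frac{x^2}{2\mathsf v+3Lx}\Big).$$
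For sums this is Talagrand's inequality [KR, Theorems 1.1 and 1.2, Corollary 1.1]. For Gaussian vectors it is Gaussian concentration. Note that $s\le\rho$ and $0\le\rho-\mathbb E\|Z\|\le\sqrt{\mathsf v}$. So for $t\ge1$, with probability at least $1-2e^{-t}$,
$$\|Z\|\le s\sqrt{2t}+2\rho+4Lt,\qquad \big|\|Z\|-\rho\big|\lesssim s\sqrt t+\sqrt{L\rho t}+Lt. \tag{7}$$

**Decoupling** [dPM, Theorem 1]. Let $(E_i')$ be an independent copy of the independent sequence $(E_i)$. For Banach-valued functions $f_{ij}$, all $x>0$ and a universal $C$,
$$\mathbb P\Big(\Big\|\sum_{i\ne j}f_{ij}(E_i,E_j)\Big\|\ge x\Big)\le C\,\mathbb P\Big(C\Big\|\sum_{i\ne j}f_{ij}(E_i,E_j')\Big\|\ge x\Big). \tag{8}$$

**Norms of random matrices** ([BvH, Corollary 2.7] with [BBvH, Corollary 2.2 and Lemma 2.5]). Let $Z$ be a sum of independent centered matrices of norm at most $L$, with at most $d$ rows and columns. Put $s^2=\|\mathbb EZZ^\top\|\vee\|\mathbb EZ^\top Z\|$ and $v^2=\|\operatorname{Cov}(\operatorname{vec}Z)\|$. With probability at least $1-2de^{-t}$,
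$$\|Z\|\lesssim s+\sqrt{vs}\,\ell^{3/4}+v\sqrt t+L^{1/3}(st)^{2/3}+Lt.$$
Taking $t=C\ell$ and using Young's inequality, w.h.p.
$$\|Z\|\lesssim s+v\ell^{3/2}+L\ell^2. \tag{9}$$

**Block notation.** Under Assumption 3.3, let $F_b$ consist of the columns of $E$ in $J_b$. Its rows have norm at most $R=\sqrt mB$. For a matrix $A$ with $p$ rows, put
$$\|A\|_{\sf b}=R\ell\max_b\|A_{J_b}\|.$$
Then $A^\top E_i$ is a sum of independent terms of norm at most $\|A\|_{\sf b}/\ell$. Assumption 3.3 and (2) give
$$\sqrt mR\ell^2\lesssim\tilde\sigma\sqrt n,\qquad \|V^*\|_{\sf b}\lesssim\bar\sigma,\qquad \|V^*\Lambda\|_{\sf b}\lesssim1. \tag{10}$$
Since $\tilde\sigma\le R$, we also have $m\le n$ for large $n$. For Gaussian noise, set $R=0$ and $\|A\|_{\sf b}=0$, and skip every statement about $F_b$.

With $H=\mathcal H(EE^\top)$, we have
$$W=H+EY^{*\top}+Y^*E^\top-\Delta,\qquad \Delta=\operatorname{diag}(Y^*Y^{*\top}+2EY^{*\top}). \tag{11}$$

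**Lemma C.2.** *W.h.p., the matrices $H$, $\Delta$ and $W$ have norm $O(\sqrt N)$, and*
$$\tilde\sigma\|E\|\lesssim K^{-1/2},\qquad \|E\theta_k\|\lesssim1,\qquad \|F_b\|\lesssim\tilde\sigma\sqrt n .$$
*In particular, $\|W\|\lesssim\eta\sigma_K^2=o(\sigma_K^2)$. The bound on $W$ also holds if one block $F_b$ of the noise is replaced by zero.*

*Proof.* For a fixed $A$ with at most $d$ columns, we claim that w.h.p.
$$\|EA\|\lesssim\max_k\big(\sqrt n\,\|\Sigma_k^{1/2}A\|+\|\Sigma_k^{1/2}A\|_F\big)+\ell\|A\|_{\sf b}. \tag{12}$$
For Gaussian noise, apply (7) with $t=2n$ to $A^\top E^\top u$, for $u$ in a $\frac12$-net of the unit sphere with at most $5^n$ points. For bounded noise, apply (9) to the sum over rows and blocks. There $s$ is at most the maximum in (12), $v=\max_k\|\Sigma_k^{1/2}A\|$, and $\ell^3\le n$.

By (10) and (12), $\|E\|\lesssim\tilde\sigma\sqrt n+\sigma\sqrt p$ and $\|EV^*\|\lesssim\bar\sigma\sqrt n$. By (2), these give $\tilde\sigma\|E\|\lesssim K^{-1/2}$ and $\|EY^{*\top}\|\lesssim\sqrt N$. They also give $\|E\theta_k\|=\|EV^*\Lambda U_i^*\|\lesssim1$ for $i\in I_k$.

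If $A$ has at most $n$ columns, (10) and (12) give $\|EA\|\lesssim\tilde\sigma\sqrt n\|A\|$. This bounds $F_b$. Conditioning on an independent copy $E'$, it also gives
$$\|\mathcal H(EE'^\top)\|\lesssim\tilde\sigma\sqrt n\,\|E'\|\lesssim\sqrt N.$$
By (8), $\|H\|\lesssim\sqrt N$ w.h.p. Now (2) and (11) bound $\Delta$ and $W$. Finally, erasing a block decreases each block-diagonal matrix $\Sigma_k$, so the same proof applies. ∎

For $T\subseteq I_k$, define
$$A_T=V^*\Lambda+E_{-T}^\top U^*.$$
This matrix is independent of the rows in $T$.

**Lemma C.3.** *For each fixed $T\subseteq I_k$ with $1\le|T|\le2q$, w.h.p.*
$$\|\Gamma_k^{-1/2}A_T^\top\Sigma_kA_T\Gamma_k^{-1/2}-I\|=o(1).$$

*Proof.* Let $\mathcal V_k$ be the image under $\Gamma_k^{-1/2}$ of a $\frac14$-net of the unit sphere with at most $9^K$ points. It suffices to show that $\|\Sigma_k^{1/2}A_Tv\|^2=1+o(1)$ for all $v\in\mathcal V_k$.

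Put $u=U^*v$. By (3), $\|u\|\le\tau$ and $\|u\|_\infty\le\tau/\sqrt N$. Write $\Sigma_k^{1/2}A_Tv=a+Z$, where
$$a=\Sigma_k^{1/2}V^*\Lambda v,\qquad Z=\sum_{j\notin T}u_j\Sigma_k^{1/2}E_j .$$
The definition of $\Gamma_k$ and (5) give
$$0\le1-\|a\|^2-\mathbb E\|Z\|^2\le2q\tau^2/N=o(1).$$
Both $Z$ and $\langle a,Z\rangle$ have $s\le\tilde\sigma^2\tau\le\tau/\sqrt N$ and $L\le\tilde\sigma R\tau/\sqrt N\lesssim\tau/\sqrt N$. Apply (7) with $t=CK\ell$, which allows a union bound over $\mathcal V_k$. Since $\tau K\ell=o(\sqrt N)$, we obtain $\|Z\|^2=\mathbb E\|Z\|^2+o(1)$ and $\langle a,Z\rangle=o(1)$. ∎

### C.4 Single Points: Proof of Proposition C.1(a)

Let $W^{(i)}$ be $W$ with row and column $i$ set to zero, so that $\|W^{(i)}\|\le\|W\|$. Define
$$X^{(i)}=X(W^{(i)}),\qquad \hat A_i=V^*\Lambda+E_{-\{i\}}^\top X^{(i)},\qquad g_i=\hat A_i^\top E_i .$$
The matrix $\hat A_i$ is independent of $E_i$. By Theorem 2.1 and Lemma C.2, w.h.p. $\|X_i^{(i)}\|\le2/\sqrt N$ and $\|X^{(i)}-U^*\|\lesssim\eta$.

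Let $i\in I_k$. Since $U^{*\top}X^{(i)}=I$, (11) gives the identity
$$(WX^{(i)})_i=g_i+X^{(i)\top}E\theta_k-\Delta_{ii}X_i^{(i)}.$$
The last two terms have norm $O(1)$. Row $i$ of $(W-W^{(i)})X^{(i)}$ is $(WX^{(i)})_i$. The other rows are $W_{ji}X_i^{(i)}$, and together they have norm at most $\|W\|\|X_i^{(i)}\|\lesssim1$. Theorem 2.1(a) and $\|W\|\lesssim\sqrt N$ therefore give, w.h.p.,
$$\|X-X^{(i)}\|\lesssim\frac{\eta(1+\|g_i\|)}{\sqrt N},\qquad \|(WX)_i-g_i\|\lesssim1+\eta\|g_i\|. \tag{13}$$
By (3) and (5), it follows that
$$r_i\le(1+o(1))\|\Gamma_k^{-1/2}g_i\|+C\tau. \tag{14}$$

The next lemma is trivial for Gaussian noise. It is proved for bounded noise in Section C.6.

**Lemma C.4.** *W.h.p., $\max_i\|\hat A_i\|_{\sf b}\lesssim1$. For each fixed $T$, w.h.p. $\|A_T\|_{\sf b}\lesssim1$.*

We have
$$\|\Sigma_k^{1/2}(\hat A_i-A_{\{i\}})\Gamma_k^{-1/2}\|\le\tilde\sigma\|E\|\,\|X^{(i)}-U^*\|\,\tau\lesssim\eta\tau=o(1).$$
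By Lemmas C.3 and C.4, w.h.p.
$$\|\Sigma_k^{1/2}\hat A_i\Gamma_k^{-1/2}\|\le1+o(1),\qquad \|\hat A_i\|_{\sf b}\lesssim1.$$
This event depends only on the rows other than $i$. Condition on those rows, and on this event apply (7) to $\Gamma_k^{-1/2}g_i$. Here $s\le1+o(1)$, $\rho\lesssim\sqrt K\le\tau$ and $L\lesssim\tau/\ell$.

Put $u_0=\sqrt{2(c+1)\ell}$. For $2\le u\le u_0$, with conditional probability at least $1-2e^{-u^2/2}$,
$$\|\Gamma_k^{-1/2}g_i\|\le(1+o(1))u+C\tau. \tag{15}$$
Let $\mathcal E$ be the event that (15) holds with $u=u_0$ for all $i$, and that all the w.h.p. bounds used in this appendix hold. Then (14) and (15) prove the bound on $\max_ir_i$ and the tail bound for $u\le u_0$. For $u>u_0$, the event in the tail bound is empty. ∎

### C.5 Centers and Covariances: Proof of Proposition C.1(b)

By (1), $\|\bar x_k-\mu_k\|\le\|WX\|/\sqrt{n_k}\lesssim1$. Hence $D_k(\bar x_k)\lesssim\tau$.

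Let $\Pi$ be the operator that restricts to the rows in $I_k$ and subtracts their mean. Then $v^\top\hat\Gamma_kv=\|\Pi WXv\|^2/n_k$. Partition $I_k$ into fixed batches $T$ with $q\le|T|\le2q$. Let $\Xi$ have row block $E_TA_T$ on each batch, and zero rows outside $I_k$.

**Step 1: Replacing $WX$ by $\Xi$.** First, $\|W(X-U^*)\|\lesssim\eta\sqrt N$. Next, expand $WU^*$ using (11). Since $\Pi$ annihilates constant rows, $\Pi Y^*=0$ and $\|\Pi\Delta U^*\|\le2\|E\theta_k\|\lesssim1$. On a batch $T$, the remaining matrix $HU^*+EV^*\Lambda$ differs from $\Xi$ by $H_{TT}U_T^*$, where $H_{TT}=\mathcal H(E_TE_T^\top)$.

The variables $\psi_T=\|H_{TT}U_T^*\|_F^2$ are independent, and
$$\sum_T\mathbb E\psi_T=\sum_T|T|(|T|-1)\frac{\operatorname{Tr}(\Sigma_k^2)}{n_k}\le2q .$$
By Lemma C.2, w.h.p. every $\psi_T$ is at most $M=Cq$, where we take $C\ge2$. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\exp\Big(\sum_T(\psi_T\wedge M)/M\Big)\le e^2.$$
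Thus $\sum_T\psi_T\lesssim q\ell$ w.h.p. Together with (5), these bounds give
$$\|\Pi(WX-\Xi)\|\lesssim\eta\sqrt N+\sqrt{q\ell}=o(\sqrt N/\tau). \tag{16}$$

**Step 2: Independence within a batch.** Fix $v\in\mathcal V_k$ and a batch $T$, and condition on the rows outside $T$. The entries of $\zeta_T=E_TA_Tv$ are then independent and centered. By Lemmas C.3 and C.4, w.h.p. the conditional parameters of $\zeta_T$ in (7) are
$$s^2=1+o(1),\qquad \rho^2=|T|s^2,\qquad L\lesssim\tau/\ell.$$
For $t=CK\ell$ we have $\sqrt t+Lt=o(\sqrt q)$. Apply (7) to $\zeta_T$ and to the sum of its entries. W.h.p., for all $T$ and all $v\in\mathcal V_k$,
$$\|\zeta_T\|^2=(1+o(1))|T|,\qquad |\mathbf 1^\top\zeta_T|\lesssim\sqrt{|T|t}+Lt=o(|T|).$$
Summing over batches gives $\|\Pi\Xi v\|^2=(1+o(1))n_k$. By (16) and $\|v\|\le\tau$, the same holds for $\Pi WXv$. So $v^\top\hat\Gamma_kv=1+o(1)$ on the net $\mathcal V_k$, which proves (b). ∎

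The proof for Gaussian noise is now complete.

### C.6 Local Dependence: Proof of Lemma C.4

Put $\chi=R\ell\tilde\sigma\sqrt n$. By (2) and (10),
$$\chi\lesssim\sqrt N/\ell,\qquad R^2\ell^2+\sqrt mR^2\ell\lesssim\chi.$$
By Lemma C.2, w.h.p. every $Q\in\mathbb R^{n\times K}$ satisfies
$$R\ell\|F_b^\top Q\|\lesssim\chi\|Q\|. \tag{17}$$
If $Q$ is independent of $F_b$ and $\|Q\|\le2$, apply (7) to $F_b^\top Q$ in the Frobenius norm. Here $\rho\le2\tilde\sigma\sqrt{mK}$ and $L=R\|Q\|_{2,\infty}$. By (2) and (10), w.h.p.
$$R\ell\|F_b^\top Q\|\lesssim R\ell\tilde\sigma\sqrt{mK\ell}+R^2\ell^2\|Q\|_{2,\infty}\lesssim1+\chi\|Q\|_{2,\infty}. \tag{18}$$
Taking $Q=U^*_{-T}$ proves $\|A_T\|_{\sf b}\lesssim1$.

**Step 1: Inequality (18) also holds for $Q=X$.** Put $\gamma=\|E^\top X\|_{\sf b}=R\ell\max_b\|F_b^\top X\|$. Let $W^{[b]}$ be $W$ computed with $F_b$ replaced by zero. Then $X^{[b]}=X(W^{[b]})$ is independent of $F_b$. If $M_b$ consists of the columns of $Y^*$ in $J_b$, then
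$$W-W^{[b]}=\mathcal H(F_bF_b^\top+F_bM_b^\top+M_bF_b^\top),\qquad R\ell\|M_b\|\le\|V^*\Lambda\|_{\sf b}\lesssim1.$$
Also $\|\operatorname{diag}(F_bF_b^\top)X\|\le R\|F_b\|_F\|X\|_{2,\infty}$ and $\|F_b\|_F\le\sqrt m\|F_b\|$. Therefore
$$\|(W-W^{[b]})X\|\lesssim\tilde\sigma\sqrt n\,\big(\|F_b^\top X\|+\|M_b\|+\sqrt mR\|X\|_{2,\infty}\big).$$
Since $\chi\tilde\sigma\sqrt n/\sigma_K^2\le\eta R\ell$, Theorem 2.1(a) gives
$$\chi\|X-X^{[b]}\|\lesssim\eta\,(\gamma+1+\chi\|X\|_{2,\infty}).$$
Apply (18) to $X^{[b]}$ and (17) to $X-X^{[b]}$. Then
$$\gamma\lesssim1+\chi\|X\|_{2,\infty}+\chi\max_b\|X-X^{[b]}\|\lesssim1+\chi\|X\|_{2,\infty}+\eta\gamma.$$
As $\eta\to0$, we conclude that
$$\gamma\lesssim1+\chi\|X\|_{2,\infty}. \tag{19}$$

**Step 2: Bounding $\hat A_i$.** Put $a=\sqrt\ell+\max_i\|\hat A_i\|_{\sf b}$. By (2) and Lemma C.2,
$$\|\Sigma_k^{1/2}\hat A_i\|_F\le\sqrt K(\bar\sigma\sigma_1+2\tilde\sigma\|E\|)\lesssim1.$$
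Applying (7) conditionally on the other rows, with $t=C\ell$, gives $\|g_i\|\lesssim a$ for all $i$ w.h.p.

Let $Q^{(i)}$ be $X^{(i)}$ with row $i$ set to zero. The proof of (13) did not use Lemma C.4. Together with $\|X_i^{(i)}\|\le2/\sqrt N$, it gives
$$\|X_i\|\le\|X-Q^{(i)}\|\lesssim a/\sqrt N\qquad\text{for all }i.$$
Finally, $\hat A_i=V^*\Lambda+E^\top X+E^\top(Q^{(i)}-X)$. By (10), (19) and (17),
$$\max_i\|\hat A_i\|_{\sf b}\lesssim1+\frac{\chi a}{\sqrt N}\lesssim1+\frac1\ell\max_i\|\hat A_i\|_{\sf b}.$$
Since $\ell\to\infty$, the last term can be absorbed into the left side. This proves Lemma C.4 and completes the proof of Theorem 3.4. ∎
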